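\documentclass[aps,prl,onecolumn]{revtex4-2}
\usepackage{amsmath,amssymb}
\def\beq{\begin{equation}}
\def\eeq{\end{equation}}
\newcommand{\cL}{{\cal L}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\sgn}{\operatorname{sgn}}

\begin{document}

\title{Hard-Core Particles Driven by a Fluctuating Surface:
Proof of Ordering and Exact Scaling Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Simulations indicate that hard-core particles sliding on a fluctuating
one-dimensional surface phase separate, with an order parameter that keeps
fluctuating in the thermodynamic limit. We prove this in two regimes. On linear
surfaces with dynamical exponent $z>3$, in a strong field and at any ratio of
particle to surface rates, domains grow as $t^{1/z}$ and the steady-state order
parameter stays spread over its entire allowed range. On slowly moving surfaces
of Edwards-Wilkinson or Kardar-Parisi-Zhang type, we solve for the steady state
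in the scaling limit. The two-point function and the distribution of cluster
sizes are found in closed form at every density $\rho$. The former has the cusp
$1-(16/\pi)\sqrt{\rho(1-\rho)r/L}$, and the latter decays as $l^{-3/2}$ up to
an explicit cutoff.
\end{abstract}
\maketitle

Does a randomly moving landscape really sort hard-core particles into
macroscopic domains? If it does, can the resulting state be calculated? Das and
Barma \cite{DB} introduced the Sliding Particle (SP) model and found in
simulations that it coarsens to an ordered state with large fluctuations, a cusp
in the scaled correlation function, and a power law for cluster sizes. This
fluctuation-dominated phase ordering has since been studied for several surfaces
\cite{DBM,CB,KBB}, in active media \cite{DPR}, at a mixed order transition
\cite{BMM}, and on the critical locus of the light-heavy model \cite{PBR}. To
our knowledge, the evidence for it in the SP model itself has remained
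numerical. Exact results concern Coarse-grained Depth (CD) models, which cut the
surface at a prescribed level and do not conserve particle number
\cite{DB,DBM,Godreche,AD}, noninteracting particles \cite{NMB}, and drives of
order $1/L$, for which this type of order is absent \cite{PBR}.

Here we prove ordering for the particles themselves, in two regimes. In the
first, the surface is rough enough for its slopes to act as long-lived valves,
and no rate need be small. In the second, the surface is slow and the particles
fill it up to a Fermi level. That picture was proposed earlier
\cite{DBM,Barma06}, and its zero-temperature form was simulated by Nagar and
Barma \cite{NB}, who measured the exponents $1/2$ and $3/2$. We derive it from
the dynamics and compute its complete scaling functions. We do not prove
long-range order for a single-step surface moving at a rate comparable to that
of the particles, the case simulated most extensively in Ref.~\cite{DB}.

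Our results are as follows. Let $n_i=0,1$ be the occupation numbers,
$\sigma_i=2n_i-1$, and $0<\rho<1$ the density, and write $\bar x=1-x$ for any
$x$. On a ring of $L$ sites, the correlation function and order parameter are
$C(r)=L^{-1}\sum_i\langle\sigma_i\sigma_{i+r}\rangle$ and
$Q^*=|L^{-1}\sum_j e^{2\pi ij/L}n_j|$. The first two results hold on a linear
surface with $z>3$, for particles that hop only downhill, at any positive rate.
(i) In an infinite system started from a flat surface and independent
occupations, the domain size is of order $t^{1/z}$. Precisely, the average of
$\langle\sigma_0\sigma_r\rangle$ over times in $[t,2t]$ tends to $1$ if
$r\ll t^{1/z}$, while the density in a block of $r\gg t^{1/z}$ sites tends to
$\rho$ in probability. (ii) In any steady state on the ring, $C(r)\to1$ if
$r\ll L$. Further, $Q^*$ lies in any given open subinterval of its allowed range
$[0,\pi^{-1}\sin\pi\rho]$ with a probability that stays bounded away from zero
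as $L\to\infty$.

The other results hold in the steady state on a single-step surface, in a field
of any finite nonzero strength. Let $\varepsilon$ be the ratio of surface to
particle rates, and first let $L\to\infty$ with $L\ll\ln^2\varepsilon$.
(iii) The order parameter has the property stated in (ii), and $C(r)$ converges
to an elementary function $c(y)$ of $y=r/L$, given in Eq.~(\ref{general}), with
\beq
c(y)=1-\frac{16}{\pi}\sqrt{\rho\bar\rho\,y}+y+O(y^{3/2}).
\label{cusp}
\eeq
At half filling, for $0<y\le1/2$,
\beq
c(y)=\frac{2}{\sqrt{\bar y}}-1+\frac{4}{\pi\sqrt y}\arcsin\frac{y}{\bar y}
-\frac{10}{\pi}\arcsin\sqrt{\frac{y}{\bar y}}
-\frac{2\sqrt{y(1-2y)}}{\pi\bar y}.
\label{half}
\eeq
(iv) The mean number of particle clusters whose length $l$ has $l/L$ in $du$
converges to $\nu(u)\,du$, where
\beq
\nu(u)=\frac{2}{\pi}\,\frac{\sqrt{(1-\rho)(\rho-u)}}{u^{3/2}(1-u)^2}
\quad\mbox{for } 0<u<\rho,
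\label{nu}
\eeq
and $\nu=0$ for $u>\rho$. (v) If instead $L\to\infty$ and $\varepsilon\to0$ in
any manner whatever, then $C(r)\to1$ for $r\ll\min(L,\ln^2\varepsilon)$. Thus
segregation also occurs when the thermodynamic limit is taken first.

The model is defined as in Ref.~\cite{DB}. Site $i$ has height $h_i$, and bond
$b$, which joins sites $b$ and $b+1$, has slope $m_b=h_{b+1}-h_b$. A particle
hops to an empty neighbouring site at rate $p_2$ if that site is lower, and at
rate $q_2<p_2$ if it is higher. The ring holds $N$ particles, with
$N/L\to\rho$. The surface evolves autonomously. The linear surface obeys
\beq
\dot h_i=-[(-\Delta)^{z/2}h]_i+\eta_i,\qquad
\langle\eta_i(t)\eta_j(t')\rangle=2\delta_{ij}\delta(t-t'),
\eeq
where $\Delta$ is the lattice Laplacian and $\eta$ is Gaussian. For $z=4$ this
is the equation used in Ref.~\cite{DBM} to describe the Das Sarma-Tamborenea
surface. The single-step surface has $m_b=\pm1$ and $\sum_b m_b=0$. A local
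maximum flips to a minimum at rate $p_1$, and the reverse flip has rate $q_1$.
It is of Edwards-Wilkinson (EW) type if $p_1=q_1$ and of Kardar-Parisi-Zhang
(KPZ) type otherwise. In both cases all slope configurations are equally likely
in the steady state.

We begin with the linear surface, taking $q_2=0$. Call a bond {\it persistent}
in a window of time if its slope keeps one sign throughout. Call it {\it active}
at an instant if its upper site is occupied and its lower site is empty. A
persistent bond is a one-way valve. Two persistent bonds of opposite signs a
distance $R$ apart either both feed or both drain the $R$ sites between them, so
neither is crossed more than $R$ times. We may condition on the whole history of
the surface, and the mean number of crossings is then $p_2$ times the mean time
spent active. For each of the two bonds, therefore,
\beq
\langle\mbox{time spent active}\rangle\le R/p_2,
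\label{valve}
\eeq
however long the window. Note also that a stretch of bonds of a common sign,
none of them active, is empty above some point and full below it.

To find persistent bonds we need the slope covariance. For a flat start, with
$\hat k=2|\sin(k/2)|$,
\beq
\langle m_0(t_1)m_x(t_2)\rangle=\int_{|t_1-t_2|}^{t_1+t_2}du
\int_{-\pi}^{\pi}\frac{dk}{2\pi}\,\hat k^2e^{-u\hat k^z}\cos kx .
\eeq
At $x=0$ the inner integral decreases with $u$ and is of order $(1+u)^{-3/z}$.
Hence for $t\ge1$ the variance $v^2=\langle m_0(t)^2\rangle$ is of order
$\cL^{z-3}$, where $\cL=t^{1/z}$. Fix $0<\gamma<\min(1,z-3)$, and let $K$ denote
constants independent of $t$ and $L$. For $t_1,t_2\in[t,2t]$,
\begin{align}
\langle[m_0(t_1)-m_x(t_2)]^2\rangle
&\le Kv^2\left[(|x|+|t_1-t_2|^{1/z})/\cL\right]^{\gamma},\label{G1}\\
|\langle m_0(t_1)m_x(t_2)\rangle|&\le Kv^2\cL/|x|.\label{G2}
\end{align}
The spatial part of Eq.~(\ref{G1}) follows from $1-\cos kx\le2|kx|^\gamma$. The
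temporal part is at most twice the integral over $0<u<|t_1-t_2|$, because the
inner integral decreases. For Eq.~(\ref{G2}), integrate by parts in $k$, noting
that $\hat k^2e^{-u\hat k^z}$ has total variation at most $Ku^{-2/z}$. The
threshold $z=3$ was already noticed in the CD models \cite{DBM}.

By Dudley's bound on Gaussian suprema \cite{Bogachev}, Eq.~(\ref{G1}) implies
that the mean oscillation of $m/v$ over a box of $\delta\cL$ bonds and duration
$(\delta\cL)^z$ is at most $K\delta^{\gamma/2}$. So the slope has one sign
throughout such a box with a probability that tends to $1$ as $\delta\to0$,
uniformly in $t$. Next let $Y_b$ be the infimum of $m_b/v$ over the window
$[t,(1+\kappa)t]$, truncated to lie in $[0,1]$. For a small fixed $\kappa$, the
same bound gives $\langle Y_b\rangle\ge1/K$. We now use the Poincar\'e
inequality $\Var F\le\langle\nabla F\cdot\Sigma\,\nabla F\rangle$, valid for a
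Lipschitz function $F$ of a Gaussian vector with covariance $\Sigma$
\cite{Bogachev}. If the infimum is taken over finitely many times, the gradient
of $Y_b$ has at most one nonzero entry, of size $1/v$. Passing to the limit and
using Eq.~(\ref{G2}),
\[
\Var\sum_{b=1}^RY_b\le K\sum_{b,b'=1}^R\min(1,\cL/|b-b'|)\le KR^{3/2}\cL^{1/2}.
\]
Chebyshev's inequality and the symmetry $m\to-m$ then give, for this window,
\beq
{\rm Prob}(R\mbox{ consecutive bonds do not include persistent bonds of both
signs})\le K\sqrt{\cL/R}.
\label{both}
\eeq

Result (i) now follows. Divide $[t,2t]$ into windows of length about $\cL^3$,
which is much less than $\cL^z$, and consider a stretch of $\delta\cL$ bonds. In
each window, with a probability close to $1$ for small $\delta$, these bonds are
persistent with a common sign and have a persistent bond of the opposite sign
within a distance $\cL/\delta$. By Eq.~(\ref{valve}), the mean time for which
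any of them is active is then at most $\cL^2/p_2$, a vanishing fraction of the
window. At all other times the stretch holds at most one domain wall, so
$\sigma_i\ne\sigma_{i+r}$ for at most $r$ of its pairs. For $r\ll\cL$,
translation invariance gives the first half of (i) on letting $t\to\infty$ and
then $\delta\to0$.

For the second half, let $t_j=t(1+\kappa)^{-j}$ and
$R_j=A\cL(1+\kappa)^{-j/(2z)}$, for those $j\ge1$ with $t_j\ge1$. If a given
bond has persistent bonds of both signs within a distance $R_j$ during
$[t_j,t_{j-1}]$, the net flow through it in that window is at most $R_j$ in
either direction. By Eq.~(\ref{both}), this holds for all $j$ except with
probability $KA^{-1/2}\sum_j(1+\kappa)^{-j/(4z)}$, which is small for large $A$.
Now $\sum_jR_j\le KA\cL$, and the remaining initial period has bounded length.
So the net flow up to time $t$ is $O(\cL)$ in probability, and a block of
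$r\gg\cL$ sites retains its initial density.

In the steady state on the ring, the Fourier modes of $m$ are independent
Ornstein-Uhlenbeck processes with rates $\hat k^z$ and variances
$\hat k^{2-z}$. Again $v^2$ is of order $L^{z-3}$, and Eq.~(\ref{G1}) holds with
$\cL=L$ because $\sum_jj^{2-z+\gamma}$ converges. Hence $m_{xL}(sL^z)/v$
converges in distribution, locally uniformly, to a continuous Gaussian field of
zero spatial mean. All its other modes are nondegenerate, so it has a positive
probability of staying uniformly close to any continuous function $F(x,s)$ of
zero spatial mean, for $0\le s\le1$ (the Gaussian support theorem
\cite{Bogachev}). During a time $L^3$ all slopes change by $o(v)$, and slopes of
order $v$ are present with both signs. So for any fixed $\lambda>0$, with
probability tending to $1$, every bond that reaches $|m_b|>\lambda v$ in this
window is persistent and has a persistent partner of the opposite sign. By
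Eq.~(\ref{valve}), the mean time for which any such bond is active is then at
most $L^2/p_2\ll L^3$. Stationarity turns this time average into a probability:
\beq
{\rm Prob}(\mbox{some bond with }|m_b|>\lambda v\mbox{ is active})\to0.
\label{quiet}
\eeq
The limiting field is continuous and almost surely nonzero at a given point.
Counting pairs as above therefore gives $C(r)\to1$ for $r\ll L$.

To see the fluctuations of $Q^*$, we let the surface split a cluster in two.
Take $x_0=1-\rho/2$, any $x_1\in(0,\bar\rho)$, and a small $\delta$. Let
$F(x,0)$ be negative on $(0,1-\delta)$ and positive on $(1-\delta,1)$. Let
$F(x,1)$ have the same signs, except that it is positive on $(x_1,x_0)$, and
interpolate linearly in $s$. Suppose the rescaled slope stays sufficiently close
to $F$, an event whose probability does not vanish with $L$. By
Eq.~(\ref{quiet}), at $s=0$ the particles fill $[\bar\rho,1]$, up to errors
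$O(\delta)$. The bonds at $x_1-\delta$, $x_0+\delta$ and $1-\delta/2$ are
persistent. The arc from $1-\delta/2$ through $0$ to $x_1-\delta$ can only lose
particles, so it stays empty. The arc from $x_0+\delta$ to $1-\delta/2$ can only
gain them, so it stays full. The remaining particles lie on $(x_1,x_0)$, and at
$s=1$ they fill $[x_1,x_1+\rho/2]$, again by Eq.~(\ref{quiet}). Thus
\beq
Q^*=\frac2\pi\sin\frac{\pi\rho}{2}\,|\cos\pi(x_0-x_1)|+O(\delta).
\label{split}
\eeq
As $x_1$ varies, the main term sweeps out $[0,\pi^{-1}\sin\pi\rho)$. This
proves (ii).

We turn to the single-step surface, with $q_2>0$. Put $\beta=\ln(p_2/q_2)$, held
fixed, and $\varepsilon=(p_1+q_1)/q_2>0$. On a frozen surface the particles obey
detailed balance with respect to $G_h(n)\propto\exp(-\beta\sum_in_ih_i)$, at
fixed $N$. We compare this with the true steady state $\mu(n,h)$, which is
unique, positive and translation invariant, by the entropy production method of
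Guo, Papanicolaou and Varadhan \cite{GPV}. Let $f=\mu(n|h)/G_h(n)$, and let
${\sf L}_s$ and ${\sf L}_p$ generate the surface and particle moves.
Stationarity gives
$-\langle{\sf L}_p\ln f\rangle=\langle{\sf L}_s\ln f\rangle$. Since
${\sf L}_s$ preserves the uniform measure, $\ln x\le x-1$ implies
$\langle{\sf L}_s\ln\mu\rangle\le0$. A flip changes $\ln G_h(n)$ by at most
$2\beta$, and the total flip rate is at most $(p_1+q_1)L/2$. Hence
$\langle{\sf L}_s\ln f\rangle\le\beta(p_1+q_1)L$. To $-\langle{\sf L}_p\ln
f\rangle$ we apply detailed balance and the inequality
$(x-x')(\ln x-\ln x')\ge4(\sqrt x-\sqrt{x'})^2$. All bonds contribute equally,
so for each $b$
\beq
\Big\langle\sum_nG_h(n)\,(\nabla_b\sqrt f)^2\Big\rangle_h\le\beta\varepsilon/2 .
\label{entropy}
\eeq
Here $\nabla_b$ is the change on exchanging the occupations at the ends of $b$,
and $\langle\cdot\rangle_h$ is the average over surfaces.

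Now take $\ell$ consecutive sites whose heights span a range of at most $R$. Let
$G$ be the Gibbs measure on them at any fixed particle number. We claim that for
every function $\phi$,
\beq
\Var_G\phi\le\ell^5e^{2\beta R}\sum_b\sum_nG(n)(\nabla_b\phi)^2 .
\label{gap}
\eeq
The proof combines the path encoding of Jerrum and Sinclair \cite{JS} with the
moving-particle construction of Quastel and Yau \cite{Quastel}. Write
$\Var_G\phi=\frac12\sum G(n')G(n'')[\phi(n')-\phi(n'')]^2$. If $n'$ has $d$
particles on sites that are empty in $n''$, go from $n'$ to $n''$ by $d$ long
jumps, taking the departure and arrival sites in independent random orders. The
squared difference is at most $d$ times the sum of the squared increments.
Suppose jump number $k+1$ is $i\to j$ and is made from $n$. The configuration
$\tilde n=n'+n''-n$ obeys $G(n')G(n'')=G(n)G(\tilde n)$. Given $n$, $\tilde n$,
$i$, $j$ and $k$, the number $d$ is fixed, there are at most
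$\binom{d-1}{k}^2$ pairs $(n',n'')$, and each makes this jump with probability
$[d\binom{d-1}{k}]^{-2}$. Summing over the $d$ values of $k$ and over
$\tilde n$ gives
\[
\Var_G\phi\le\frac12\sum_{i,j}\ \sum_{n:\,n_i=1,\,n_j=0}
G(n)[\phi(n^{i\to j})-\phi(n)]^2 .
\]
Next we break each long jump into hops. Of the particles from $i$ to $j$, the
one nearest to $j$ moves to $j$, the next moves to the site just vacated, and so
on. This uses fewer than $\ell$ bonds, each once. Every intermediate
configuration differs from $n$ by the displacement of at most two particles, so
its weight is at least $e^{-2\beta R}G(n)$. For given $i$, $j$ and bond, it
determines $n$ once the initial and final sites of the moving particle are
known, which leaves at most $\ell^2$ possibilities. The Cauchy-Schwarz
inequality and the sum over $i,j$ supply a further $\ell^3$, proving
Eq.~(\ref{gap}).

A probability measure with density $\phi^2$ relative to $G$ is within total
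variation distance $(\Var_G\phi)^{1/2}$ of $G$. Apply this to the steady state
on $\ell\le L$ consecutive sites, conditioned on the surface and on all other
occupations. By Eqs.~(\ref{entropy}) and (\ref{gap}), its mean distance from the
Gibbs measure is at most
\beq
{\rm Prob}(\mbox{range of heights}>R)+\ell^3e^{\beta R}\sqrt{\beta\varepsilon}.
\label{local}
\eeq
The range is of order $\sqrt\ell$. With $R=|\ln\varepsilon|/(4\beta)$, both
terms therefore vanish when $\ell\ll\ln^2\varepsilon$. In the Gibbs measure,
exchanging two occupations shows that
${\rm Prob}(n_j=1,n_i=0)\le e^{-\beta(h_j-h_i)}$. So, except with probability
$1/\ell$, no particle lies more than $3\beta^{-1}\ln\ell$ above any hole. With
probability tending to $1$, there is thus a Fermi level with all sites above it
empty and all sites more than $3\beta^{-1}\ln\ell$ below it full.

For result (v), choose $r\ll\ell\ll\min(L,\ln^2\varepsilon)$. On these $\ell$
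sites $h/\sqrt\ell$ converges to a Brownian motion. Sites $i$ and $i+r$ can
differ only if $h_i$ is within $3\beta^{-1}\ln\ell+|h_{i+r}-h_i|=o(\sqrt\ell)$
of the Fermi level. The time a Brownian path spends in a thin strip vanishes
with the width, uniformly in the position of the strip. Hence $C(r)\to1$.

For (iii) and (iv), take $\ell=L$. Then $h_{xL}/\sqrt L$ converges uniformly in
distribution to a Brownian bridge $B(x)$ on the unit circle \cite{Liggett}. Up
to an additive constant, the law of $B$ is invariant under rotations and
reflections. The length of the set $\{B<E\}$ is continuous and strictly
increasing as $E$ runs over the range of $B$, so there is a unique $E$ at which
it equals $\rho$. The rescaled Fermi level converges to this $E$, and the
profile $n_{xL}$ converges in $L^1$ to the indicator $\chi(x)$ of $\{B<E\}$.
Consequently $Q^*$ converges to $|\int e^{2\pi ix}\chi\,dx|$, and
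\beq
c(y)=2S(y)-1,\qquad S(y)={\rm Prob}[\chi(0)=\chi(y)].
\eeq
The bridge approximates any continuous periodic shape with positive probability.
Choosing a shape that is negative on two arcs of length $\rho/2$ and positive
off them, we again obtain all the values in Eq.~(\ref{split}). This proves the
statement on $Q^*$ in (iii).

The difficulty in computing $S$ is that $E$ depends on the entire surface. It is
removed by a symmetry. Let $A(x)$ be the length of the set on which $B<B(x)$, so
that $\chi(x)=1$ exactly when $A(x)<\rho$. Set $B(0)=0$. The lower of two points
fills first, so
\beq
1-S=\langle\sgn B(y)\,[\chi(0)-\chi(y)]\rangle
=2\langle\sgn B(y)\,\chi(0)\rangle ,
\label{sym}
\eeq
where the last step uses the reflection that exchanges $0$ and $y$. Only the
fixed level $0$ now appears, and we can use the classical excursion
decomposition of the bridge \cite{Levy,RY}. The mean number of excursions from
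zero that start at $g$ and end at $1-g'$ is
\beq
\frac{dg\,dg'}{2\pi\sqrt{gg'}\;u^{3/2}},\qquad u=1-g-g' .
\label{exc}
\eeq
Given such an excursion, its sign is equally likely to be $+$ or $-$, and the
paths before and after it are independent bridges. Each of these spends a
uniformly distributed fraction of its length below zero. Together they spend a
length $W=gU+g'U'$ there, with $U,U'$ independent and uniform on $[0,1]$.

Apply this to the excursion that straddles $y$, whose law is Eq.~(\ref{exc})
restricted to $g<y$ and $g'<\bar y$. We have $A(0)=W$ if it is positive and
$A(0)=W+u$ if it is negative. Equation (\ref{sym}) becomes
$1-S={\rm Prob}(W<\rho)-{\rm Prob}(W+u<\rho)$. Since $1-u-W$ has the same law as
$W$, this gives $S={\rm Prob}(W>\rho)+{\rm Prob}(W>\bar\rho)$. Averaging over
$U$ and $U'$, with $x_+=\max(x,0)$,
\beq
{\rm Prob}(W>a)=\frac1{4\pi}\int_0^ydg\int_0^{\bar y}dg'\,
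\frac{(g+g'-a)_+^2-(g-a)_+^2-(g'-a)_+^2}{[gg'(1-g-g')]^{3/2}} .
\eeq
Let $\psi(s)=(2s-1)/\sqrt{s\bar s}$, so that $2w^{-2}\psi(g/w)$ is a primitive
in $g$ of $[g(w-g)]^{-3/2}$. Impose a cutoff $g,g'>\delta$ and treat the three
terms separately. In the first, integrate over $g$ at fixed $w=g+g'$. In the
second, integrate over $g'$ at fixed $w=1-g$, and in the third, over $g$ at
fixed $w=1-g'$. The cutoff contributions, of order $\delta^{-1/2}$, cancel
between the first term and the other two up to $O(\delta^{1/2})$. What remains
is
\[
{\rm Prob}(W>a)=\frac1{2\pi}\left[\int_a^1(w-a)^2k(w)\,dw
-\int_0^{\bar a}(w-\bar a)^2k(w)\,dw\right].
\]
Here $k=k_y+k_{\bar y}$, where $k_x(w)=\psi(x/w)\,w^{-2}\bar w^{-3/2}$ for $w>x$
and $k_x=0$ otherwise. The first integral converges at $w=1$ because
$\psi(y)+\psi(\bar y)=0$. Summing over the two values of $a$,
\beq
S=\frac1{2\pi}\sum_{a=\rho,\bar\rho}\left[\int_0^1(w-a)^2k(w)\,dw
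-2\int_0^a(w-a)^2k(w)\,dw\right].
\label{S}
\eeq
The substitution $\zeta=\sqrt{(w-x)/\bar w}$ turns $\frac12(w-a)^2k_x\,dw$ into
$(1-a/w)^2(2x-w)\,d\zeta/(\bar x\sqrt x)$, with $w=(x+\zeta^2)/(1+\zeta^2)$.
The primitive that vanishes at $\zeta=0$ is
\beq
\frac{(2x-1)\bar a^2\zeta}{\bar x\sqrt x}
+\frac{a^2\bar x\,\zeta}{\sqrt x\,(x+\zeta^2)}
+\frac{\arctan\zeta}{\sqrt x}+(3a^2-4a)\arctan\frac{\zeta}{\sqrt x}.
\label{prim}
\eeq
As $w\to1$, the terms linear in $\zeta$ cancel between $x=y$ and $x=\bar y$, and
the sum of the two primitives tends to
$\frac\pi2(y^{-1/2}+\bar y^{-1/2}+6a^2-8a)$. Denoting the value at $w=a$ by
$\Lambda(x,a)$, we obtain from Eq.~(\ref{S})
\begin{align}
c(y)&=\frac2{\sqrt y}+\frac2{\sqrt{\bar y}}-3-12\rho\bar\rho
-\frac4\pi\sum_{x=y,\bar y}\ \sum_{a=\rho,\bar\rho}\Lambda(x,a),
\label{general}\\
\Lambda(x,a)&=\frac{\bar a\,[2a-1+(2-3a)x]\,\zeta}{\bar x\sqrt x}
+\frac{\arctan\zeta}{\sqrt x}+(3a^2-4a)\arctan\frac\zeta{\sqrt x},
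\qquad\zeta=\sqrt{(a-x)_+/\bar a}.\nonumber
\end{align}
Each sum has two terms, even when the two values coincide.

For small $y$ only $x=y$ contributes, and expanding gives
\[
\sum_a\Lambda(y,a)=\frac\pi2\left(y^{-1/2}-1-6\rho\bar\rho\right)
+4\sqrt{\rho\bar\rho\,y}+O(y^{3/2}),
\]
which yields Eq.~(\ref{cusp}). Setting $\rho=1/2$ yields Eq.~(\ref{half}), and
this completes (iii). At half filling the antipodal correlation is
$c(1/2)=4\sqrt2-6$, and the coefficients in the form $c_0-c_1y^{1/2}+c_2y$
fitted in Ref.~\cite{DB} are $1$, $8/\pi$ and $1$. As a check, integrating
Eq.~(\ref{half}) gives $\int_0^{1/2}c\,dy=0$, as particle conservation requires.
The second moment of the order parameter is
$\frac14\int_0^1c(y)\cos2\pi y\,dy$.

Cluster lengths need more than $L^1$ convergence, since a single hole breaks a
cluster. We first show that $E$ is almost surely not a local extremal value of
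$B$. It suffices to treat the maximum $M$ of $B$ on a fixed arc $I$ with
rational ends; minima are similar. Choose a smooth $\varphi$ that vanishes on
$I$ and is positive elsewhere. Up to a constant, $B=B'+\xi\varphi$ with $\xi$
Gaussian and independent of $B'$. Off $I$, the condition $B<M$ reads
$\xi<(M-B')/\varphi$. This ratio is continuous and tends to $+\infty$ at both
ends of the complementary arc. So the length of $\{B<M\}$ is strictly decreasing
in $\xi$ wherever it is less than $1$. It equals $\rho$ for at most one $\xi$,
an event of probability zero.

Call the components of $\{B<E\}$ {\it lakes}. By the Fermi level property, any
closed subinterval of a lake is completely full for large $L$. Since $E$ is not
a local maximal value, there are points with $B>E$ arbitrarily near both ends of
the lake, and these are empty. Conversely, a limit of macroscopic clusters is an
interval on which $B\le E$, so its interior lies in one lake. Thus scaled
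cluster lengths converge to lake lengths. The same argument shows that lake
lengths are almost surely continuous in $\rho$ at each given $\rho$. At most
$1/u$ of them exceed $u$, so mean numbers converge and are continuous as well.

The lakes are related exactly to the CD model of Ref.~\cite{DB}, which cuts the
surface at the height of the origin. For every $B$, the variable $A(x)$ is
uniform on $[0,1]$ when $x$ is uniform. By rotation invariance, $A(0)$ is then
uniform and independent of the shape of $B$ modulo rotations. Hence the lakes at
density $\rho$ have the law, up to rotation, of the negative excursions of $B$
conditioned on $A(0)=\rho$, a fact due to Chaumont \cite{Chaumont}. In other
words, the slow SP state is the CD state conditioned on magnetization
$2\rho-1$ and rotated at random. A negative excursion of length $u$ gives
$A(0)=u+W$, and the density of $W$ at $\rho-u$ is
$\min(g,g',\rho-u,\bar\rho)/(gg')$. Equation (\ref{exc}) therefore gives
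\beq
\nu(u)=\frac1{4\pi u^{3/2}}\int_0^{\bar u}
\frac{\min(g,g',\rho-u,\bar\rho)}{(gg')^{3/2}}\,dg,\qquad g'=\bar u-g .
\eeq
Let $a\le a'$ be the two numbers $\rho-u$ and $\bar\rho$, whose sum is $\bar u$.
The integral is
\[
2\int_0^a\frac{dg}{g^{1/2}g'^{3/2}}+2a\int_a^{\bar u/2}\frac{dg}{(gg')^{3/2}}
=\frac4{\bar u}\sqrt{\frac a{a'}}+\frac{4(a'-a)}{\bar u^2}\sqrt{\frac a{a'}}
=\frac{8\sqrt{aa'}}{\bar u^2}.
\]
This gives Eq.~(\ref{nu}) for almost every $\rho$, and by continuity for every
$\rho$, proving (iv). As a check, $\int_0^\rho u\,\nu(u)\,du=\rho$. At most one
cluster can have $u>\rho/2$, so in that range $\nu$ is also the probability
density of the largest cluster.

In summary, coarsening, complete segregation and undamped order parameter
fluctuations hold for the SP model on linear surfaces with $z>3$, in a strong
field and at all rates. On slow single-step surfaces the cusp exponent is
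$\alpha=1/2$, the cluster exponent is $\theta=3/2$, and both scaling functions
are explicit. They depend neither on the field strength nor on $p_1/q_1$. The
relation $\alpha+\theta=2$, obtained in Ref.~\cite{DB} within the independent
interval approximation, is exact in this limit.

The main question left open is the single-step surface at fixed $\varepsilon$,
on scales beyond $\ln^2\varepsilon$. There the particles cannot equilibrate
across large hills, and slopes do not persist long enough to act as valves.
Simulations at equal rates and $q_2=0$ give $\theta\simeq1.8$ for the EW surface
\cite{DB} and $\alpha\simeq0.25$ for the KPZ surface \cite{DBM}, which suggests
a crossover to different scaling functions. It would be interesting to prove
long-range order in that regime, and to determine the correlation function and
cluster distribution for $z>3$.

\begin{thebibliography}{99}
\bibitem{DB} D. Das and M. Barma, Phys. Rev. Lett. {\bf 85}, 1602 (2000).
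\bibitem{DBM} D. Das, M. Barma and S. N. Majumdar, Phys. Rev. E {\bf 64},
046126 (2001).
\bibitem{CB} S. Chatterjee and M. Barma, Phys. Rev. E {\bf 73}, 011107 (2006).
\bibitem{KBB} R. Kapri, M. Bandyopadhyay and M. Barma, Phys. Rev. E {\bf 93},
012117 (2016).
\bibitem{DPR} A. Das, A. Polley and M. Rao, Phys. Rev. Lett. {\bf 116}, 068306
(2016).
\bibitem{BMM} M. Barma, S. N. Majumdar and D. Mukamel, J. Phys. A {\bf 52},
254001 (2019).
\bibitem{PBR} S. Prakash, M. Barma and K. Ramola, arXiv:2608.18016.
\bibitem{Godreche} C. Godr\`eche, J. Stat. Mech. (2017) 073205.
\bibitem{AD} A. Das and M. Barma, {\it Fluctuation dominated phase ordering in
coarse-grained depth models: domain wall structures, extreme values and
coarsening}, J. Stat. Mech. (2023).
\bibitem{NMB} A. Nagar, S. N. Majumdar and M. Barma, Phys. Rev. E {\bf 74},
021124 (2006).
\bibitem{Barma06} M. Barma, Physica A {\bf 372}, 22 (2006).
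\bibitem{NB} A. Nagar and M. Barma, arXiv:0808.2727.
\bibitem{Bogachev} V. I. Bogachev, {\it Gaussian Measures} (AMS, Providence,
1998).
\bibitem{GPV} M. Z. Guo, G. C. Papanicolaou and S. R. S. Varadhan, Commun. Math.
Phys. {\bf 118}, 31 (1988).
\bibitem{JS} M. Jerrum and A. Sinclair, SIAM J. Comput. {\bf 18}, 1149 (1989).
\bibitem{Quastel} See J. Quastel, Ann. Probab. {\bf 34}, 1990 (2006).
\bibitem{Liggett} T. M. Liggett, J. Math. Mech. {\bf 18}, 559 (1968).
\bibitem{Levy} P. L\'evy, Compositio Math. {\bf 7}, 283 (1939).
\bibitem{RY} D. Revuz and M. Yor, {\it Continuous Martingales and Brownian
Motion}, 3rd ed. (Springer, Berlin, 1999), Chap. XII.
\bibitem{Chaumont} L. Chaumont, J. Theor. Probab. {\bf 13}, 259 (2000).
\end{thebibliography}

\end{document}
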